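\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{thmstar}{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Fitt}{Fitt}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\HC}{\mathrm{H}}
\newcommand{\Hilb}{\operatorname{Hilb}^{3t+1}_{\PP^3}}
\newcommand{\calO}{\mathscr{O}}
\newcommand{\calE}{\mathscr{E}}
\newcommand{\calF}{\mathscr{F}}
\newcommand{\calS}{\mathscr{S}}
\newcommand{\ra}{\longrightarrow}

\title{Twisted cubics as triple covers of the line}
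\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heinrich, Skjelnes and Stevens identified the space of CM-curves in $\PP^3$ with Hilbert polynomial $3t+1$ with the twisted cubic component of the Hilbert scheme. We give a short proof of their theorem, in all characteristics. Viewing the curves as triple covers of $\PP^1$, we cover the moduli functor by copies of $\Aff^{12}$. The representability of the functor and the smoothness of the component are obtained along the way.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this note is to show by elementary means that the twisted cubic component of the Hilbert scheme is a fine moduli space of Cohen-Macaulay curves.

The closure $\HC$ of the locus of twisted cubics is an irreducible component of $\Hilb$. Piene and Schlessinger \cite{PS} proved that it is smooth, in characteristic different from $2$ and $3$. Some of the schemes it parametrizes have an embedded point. H\o nsen's space of CM-curves \cite{Honsen} avoids embedded points by allowing finite maps to $\PP^3$ that are only generically embeddings. For the polynomial $3t+1$, Heinrich \cite{HeinrichTC} showed that this space is smooth and birational to $\HC$, with the same restriction on the characteristic. The complete result is due to Heinrich, Skjelnes and Stevens \cite{HSS}, and is proved below as Theorem \ref{main}.

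\begin{thmstar}
Over an algebraically closed field of any characteristic, the functor $\CM^{3t+1}_{\PP^3}$ is represented by a smooth, irreducible, projective scheme of dimension $12$. Sending a family $i\colon X\ra\PP^3_S$ to the subscheme defined by $\Fitt^0(i_*\calO_X)$ gives an isomorphism
\[
\phi\colon \CM^{3t+1}_{\PP^3}\ra \HC .
\]
\end{thmstar}

The proof in \cite{HSS} starts from the representability theorem of \cite{Honsen, HeinrichCM}. It establishes smoothness through bounds on the genus and the speciality of space curves, and a deformation computation at the most degenerate curve. The curves with planar image are analysed with a duality theorem of de~Jong and van~Straten. The last step is Zariski's Main Theorem. It relies on the theorem of Piene and Schlessinger, which is extended to characteristic $2$ and $3$ by an obstruction calculation.

We use none of these ingredients. A general plane section of a CM-curve is a subscheme of length three of an affine plane, and its coordinate ring has a basis $1,x,z$ or $1,x,x^2$. Each alternative defines an open subfunctor. Projection from a line makes the curve a triple cover of $\PP^1$, and the multiplication table of this cover identifies both subfunctors with $\Aff^{12}$. The twelve coordinates can be read off from the Fitting ideal, so $\phi$ is a local isomorphism. It is injective because the Fitting ideal remembers the plane section, and a double dual shows that it is surjective. Besides the construction of the Hilbert scheme, only textbook facts on schemes and coherent sheaves are needed.

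Several of the tools come from earlier work. The multiplication table is that of Delone and Faddeev \cite[\S15]{DF}, see also \cite[\S4]{GGS} and \cite{Miranda}. Bielawski and Peternell \cite{BP} describe embedded complex curves through their projection to $\PP^1$, and over $\mathbb{C}$ the first of our two charts is essentially found in \cite{Bielawski}. The Fitting ideal was used by Freiermuth and Trautmann \cite{FT} to identify $\HC$, in characteristic zero, with a component of a moduli space of stable sheaves. The matrix \eqref{matrix} and its four minors are, up to normalization, those of \cite[Lemma~5.1]{HSS}. Charts of the Hilbert scheme defined by monomials are standard, see for instance \cite{BLR}. The double dual is a simple case of the construction that proves properness of the space of CM-curves \cite{Honsen}, \cite[Section~7]{HeinrichCM}. What we add is the normal form over an arbitrary base in Proposition \ref{charts}, and the deduction of the theorem from it. The second component of $\Hilb$ and the results of \cite{HSS} for $\PP^n$ with $n\neq3$ are not discussed.

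\section{Cohen-Macaulay curves as triple covers}

This section recalls the definitions and describes the ring of sections of a family of CM-curves that avoids a line. We fix an algebraically closed field $k$. All schemes are locally Noetherian over $k$, and $x,y,z,w$ are coordinates on $\PP^3$.

\subsection{CM-curves}
A \emph{CM-curve} over an algebraically closed field $K\supseteq k$ consists of a Cohen-Macaulay scheme $X$ of pure dimension one and a finite morphism $i\colon X\ra\PP^3_K$ that is a closed immersion over the complement of finitely many closed points. Its Hilbert polynomial is that of $i_*\calO_X$.

By a \emph{family} over $S$ we mean a finite morphism $i\colon X\ra\PP^3_S$, with $X$ flat over $S$, whose geometric fibers are CM-curves with Hilbert polynomial $3t+1$. The functor $\CM=\CM^{3t+1}_{\PP^3}$ assigns to $S$ the set of families up to isomorphism over $\PP^3_S$.

\subsection{The Fitting image}
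For a module with $r$ generators, the ideal $\Fitt^0$ is generated by the determinants of the $r\times r$ matrices whose columns are relations among the generators. It is independent of the generators, annihilates the module, and commutes with base change \cite[\S20.2]{Eisenbud}.

The \emph{Fitting image} of a family is the subscheme of $\PP^3_S$ defined by $\Fitt^0(i_*\calO_X)$. As $i$ is affine, its formation commutes with base change. Over an open set where $i$ is a closed immersion it is the usual image.

\subsection{Projection from a line}\label{projection}
Let $L$ be the line $y=w=0$, and let $(X,i)$ be a family over $\Spec R$ whose image avoids $L$. The morphism
\[
\pi=(y:w)\colon X\ra\PP^1_R
\]
is proper and affine, hence finite. The sheaf $\pi_*\calO_X$ is flat over $R$, and by the Cohen-Macaulay condition it is torsion free on each geometric fiber. It is therefore locally free, and the Hilbert polynomial shows that the rank is three. Put
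\[
\Lambda=R[y,w],\qquad B=\bigoplus_{n\geq0}H^0\bigl(X,i^*\calO(n)\bigr).
\]
Then $X=\Proj B$, and $i$ is given by the elements $x,y,z,w$ of $B_1$.

The plane section $\Gamma=\{w=0\}\subset X$ is the fiber of $\pi$ over $(1:0)$. So $\Gamma=\Spec C$, where $C$ is locally free of rank three over $R$. For $p\in B_1$ we write $\bar p\in C$ for the restriction of $p/y$ to $\Gamma$. When $p\in\Lambda_1$, this is the coefficient of $y$.

\begin{lemma}\label{basis}
Every element of $C$ is of the form $\bar p$. For $p,p'\in B_1$, the elements $1,p,p'$ form a $\Lambda$-basis of $B$ if and only if $1,\bar p,\bar p'$ form an $R$-basis of $C$.
\end{lemma}

\begin{proof}
The section $1$ of $\pi_*\calO_X$ vanishes nowhere, so $\calE=\pi_*\calO_X/\calO$ is a bundle of rank two. On a geometric fiber it has Hilbert polynomial $2t$, and thus splits as $\calO(m-1)\oplus\calO(-m-1)$ with $m\geq0$.

Suppose that $m>0$ on some fiber, and let $\calS$ be the kernel of $\pi_*\calO_X\ra\calO(-m-1)$ on that fiber. The map $\calS\otimes\calS\ra\calO(-m-1)$ induced by multiplication factors through $(\calS/\calO)^{\otimes2}=\calO(2m-2)$, so it is zero. Hence $\calS$ is a subalgebra of rank two. The maps $x,z\colon\calO(-1)\ra\pi_*\calO_X$ land in $\calS$, again for reasons of degree. But $i$ is generically a closed immersion, so their images generate the algebra $\pi_*\calO_X$ at the generic point of $\PP^1$. This is a contradiction.

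Thus $\calE(1)$ is trivial on all fibers. By cohomology and base change $\calE\cong M\otimes_R\calO(-1)$, with $M$ locally free of rank two. Since $H^1(\calE^\vee)=0$ we have $\pi_*\calO_X\cong\calO\oplus\calE$. This gives $B\cong\Lambda\oplus(M\otimes_R\Lambda(-1))$ and $C\cong R\oplus M$. The first assertion follows, and both conditions in the second say that $p,p'$ project to a basis of $M$.
\end{proof}

The possible ring structures on $B$ are described by a classical computation \cite[\S15]{DF}, which we repeat.

\begin{lemma}\label{cubic}
Let $\Lambda$ be any commutative ring. Consider a commutative bilinear product on the free $\Lambda$-module with basis $1,s,u$, such that $1$ is the identity and $su\in\Lambda$. It is associative if and only if
\begin{equation}\label{table}
s^2=au+bs-ac,\qquad su=ad,\qquad u^2=cu+ds-bd
\end{equation}
for some $a,b,c,d\in\Lambda$.
\end{lemma}

\begin{proof}
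Write $s^2=au+bs+r_1$, $su=r_2$ and $u^2=cu+ds+r_3$. By commutativity, associativity amounts to the vanishing of
\begin{align*}
(s^2)u-s(su)&=(ac+r_1)u+(ad-r_2)s+(ar_3+br_2),\\
(u^2)s-u(us)&=(ad-r_2)u+(bd+r_3)s+(cr_2+dr_1).
\end{align*}
Both vanish precisely when $r_1=-ac$, $r_2=ad$ and $r_3=-bd$.
\end{proof}

We call a $\Lambda$-basis $1,s,u$ of $B$ \emph{normal} if $s,u\in B_1$ and $su\in\Lambda$. Its multiplication table is then \eqref{table}, with linear forms $a,b,c,d\in\Lambda_1$.

\section{Two affine charts}

Here we cover the functor $\CM$ by open subfunctors and show that each of them is an affine space.

\begin{defn}
Among the families that avoid $L$, let $U_1$ consist of those for which $1,\bar x,\bar z$ is a basis of $C$, and $U_2$ of those for which $1,\bar x,\bar x^2$ is a basis of $C$ (over each affine open subset of the base). A \emph{chart} is a subfunctor of $\CM$ that equals $U_1$ or $U_2$ for some choice of coordinates over $k$.
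\end{defn}

Avoiding $L$ is an open condition on the base, as $X$ is proper over it. So is the condition that three sections of a bundle of rank three form a basis. The charts are therefore open subfunctors.

\begin{lemma}\label{cover}
Every geometric point of $\CM$ lies in a chart. Two $k$-points with the same Fitting image lie in a common chart.
\end{lemma}

\begin{proof}
Let $(X,i)$ be a geometric point. As $k$ is infinite, we can choose a plane $w=0$ over $k$ that contains no component of $i(X)$, and none of the points over which $i$ fails to be a closed immersion. Then we choose $y$ nonzero at the finitely many points where this plane meets $i(X)$. Now the curve avoids $L$ and $i$ embeds $\Gamma$, so $\bar x$ and $\bar z$ generate the three-dimensional algebra $C$. If $1,\bar x,\bar z$ are linearly independent, the curve lies in $U_1$. Otherwise one of $\bar x,\bar z$ generates $C$ by itself, and the curve lies in $U_2$, possibly after interchanging $x$ and $z$.

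For two curves with the same Fitting image $Z$, choose $w$ and $y$ to suit both. Both plane sections are then identified with $Z\cap\{w=0\}$, so the same chart results.
\end{proof}

\begin{prop}\label{charts}
Let $(X,i)$ be a family over $\Spec R$.
\begin{enumerate}
\item If it lies in $U_1$, then $B$ has a unique normal basis such that
\[
s=x-f,\qquad u=z-e\qquad\text{with } e,f\in\Lambda_1.
\]
\item If it lies in $U_2$, then $B$ has a unique normal basis such that
\[
s=x+\gamma w,\qquad a=y+\alpha w\qquad\text{with }\alpha,\gamma\in R.
\]
In $B$ we then have $z=\beta u+\ell$, for a unique $\beta\in R$ and a unique linear form $\ell\in R[x,y,w]$.
\end{enumerate}
The coefficients of $(a,b,c,d,e,f)$ give an isomorphism $U_1\cong\Aff^{12}$, and those of $(\alpha,\beta,\gamma,b,c,d,\ell)$ give an isomorphism $U_2\cong\Aff^{12}$.
\end{prop}

\begin{proof}
(1) By Lemma \ref{basis} the elements $1,x,z$ form a basis of $B$. The product $(x-f)(z-e)$ lies in $\Lambda$ if and only if $xz\equiv ex+fz$ modulo $\Lambda$, and this holds for exactly one pair $e,f$.

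(2) By Lemma \ref{basis} there is a $u\in B_1$ with $\bar u=\bar x^2$, and $1,x,u$ is a basis of $B$. Define $a,e,f\in\Lambda_1$ by
\[
x^2\equiv au \pmod{\Lambda+\Lambda x},\qquad xu\equiv ex+fu\pmod{\Lambda}.
\]
Then $\bar a=1$. Any element of $B_1$ that completes $1,x$ to a basis is obtained from $u$, in a unique way, by three successive steps:
\begin{itemize}
\item multiplying by a unit $\lambda\in R$, which divides $a$ by $\lambda$;
\item adding $\mu x$ with $\mu\in R$, which preserves $a$ and adds $\mu a$ to $f$;
\item adding $m\in\Lambda_1$, which preserves $a$ and $f$ and adds $m$ to $e$.
\end{itemize}
So exactly one choice of $u$ has $\bar a=1$, $\bar f=0$ and $e=0$. With $s=x-f$, these are the conditions in (2). The expression for $z$ is its expansion in the $R$-basis $u,x,y,w$ of $B_1$.

In both cases the twelve coefficients determine the family, and by uniqueness they are compatible with base change. It remains to see that they can be prescribed freely. For any values in $R$, the table \eqref{table} defines a graded $\Lambda$-algebra $B$ by Lemma \ref{cubic}, and the formulas in the statement define $x,z\in B_1$. The scheme $X=\Proj B$ is finite over $\PP^1_R$ with $\pi_*\calO_X=\calO\oplus\calO(-1)^2$. Hence its ring of sections is $B$, it is flat over $R$, and its fibers are Cohen-Macaulay of pure dimension one with Hilbert polynomial $3t+1$. The elements $x,y,z,w$ define a finite morphism $i\colon X\ra\PP^3_R$ that avoids $L$.

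In case (1) the elements $1,x,z$ form a basis of $B$, so $i$ is a closed immersion and belongs to $U_1$. In case (2) the relation $au=s^2-bs+ac$ shows that $i$ is a closed immersion over the open set $a\neq0$. The form $a=y+\alpha w$ has finitely many zeros on each fiber of $X$, so $(X,i)$ is a family. It belongs to $U_2$, as $\bar x^2\equiv\bar u$ modulo $R+R\bar x$.
\end{proof}

\begin{cor}\label{smooth}
The functor $\CM$ is represented by a smooth scheme of dimension $12$.
\end{cor}

\begin{proof}
An automorphism of a family in a chart fixes the distinguished basis of $B$, and is therefore the identity. By Lemma \ref{cover} every family lies in a chart locally on the base, so no family has nontrivial automorphisms. Consequently families glue, that is, $\CM$ is a Zariski sheaf. It is covered by open subfunctors isomorphic to $\Aff^{12}$, and is thus represented by the scheme obtained by gluing them.
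\end{proof}

\section{The space of twisted cubics}

We now compute the Fitting image on the charts and deduce the theorem. On $U_1$ the Fitting image is $X$ itself, so only $U_2$ requires a calculation.

\subsection{Equations on the second chart}
Let $A$ be the coordinate ring of $U_2\cong\Aff^{12}$, and let $\Lambda=A[y,w]$ and $B$ be the rings of the universal family. We regard $a$ and $s$ as linear forms in $P=A[x,y,z,w]$, and put
\[
v=z-\ell,\qquad q=s^2-bs+ac .
\]
The $P$-module $B$ is generated by $u$ and $-1$. By \eqref{table} and the equality $v=\beta u$, the columns of
\begin{equation}\label{matrix}
\begin{pmatrix}
a & s & \beta & v-\beta c\\
q & ad & v & \beta d(s-b)
\end{pmatrix}
\end{equation}
are relations between these generators. Up to sign, four of the minors are
\begin{align*}
F_1&=av-\beta q, & F_3&=v(v-\beta c)-\beta^2d(s-b),\\
F_2&=sv-\beta ad, & Q&=s^3-bs^2+acs-a^2d.
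\end{align*}
In the lexicographic order with $z>x>y>w$, the forms $F_1,F_2,F_3,Q$ are monic with leading monomials $yz,xz,z^2,x^3$. We call a monomial \emph{standard} if none of these four divides it. The standard monomials span $\Lambda\oplus\Lambda x\oplus\Lambda x^2\oplus A[w]z$, and there are $3n+1$ of them in each degree $n\geq1$.

\begin{lemma}\label{flat}
The ideal $\Fitt^0_P(B)$ equals $J=(F_1,F_2,F_3,Q)$, and the standard monomials form an $A$-basis of $P/J$.
\end{lemma}

\begin{proof}
We have $J\subseteq\Fitt^0_P(B)\subseteq\ker(P\to B)$, and by the division algorithm the standard monomials span $P/J$. Both claims follow once we know that these monomials are linearly independent in $B$.

Suppose that $g_0+g_1x+g_2x^2+hz=0$ in $B$, with $g_j\in\Lambda$ and $h\in A[w]$. The coefficient of $u$ in the basis $1,x,u$ gives
\[
(y+\alpha w)g_2+\beta h=0 .
\]
As $h$ does not involve $y$, we get $g_2=0$. Since $\beta$ is a variable of the polynomial ring $A$, we also get $h=0$. Finally $g_0=g_1=0$.
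\end{proof}

\subsection{The twisted cubic component}
By the lemma, the Fitting image of the universal family over any chart is flat with Hilbert polynomial $3t+1$. Every family is locally a pullback of one of these, so its Fitting image has the same properties. We obtain a morphism
\[
\phi\colon\CM\ra\Hilb .
\]
The twisted cubics form an open subset of $\Hilb$, which is irreducible because it is an orbit of $\mathrm{PGL}_4$. By definition $\HC$ is its closure, with the reduced structure. It is an integral projective scheme.

\begin{prop}\label{local}
The morphism $\phi$ maps each chart isomorphically onto an open subscheme of $\HC$.
\end{prop}

\begin{proof}
Let $Z\subset\PP^3_S$ be flat with Hilbert polynomial $3t+1$. The inclusion of $Z$ belongs to $U_1$ if and only if $Z$ avoids $L$ and
\[
(1,x,z)\colon\calO\oplus\calO(-1)^2\ra\pi_*\calO_Z
\]
is an isomorphism. Here surjectivity suffices, as both sheaves are $S$-flat with the same Hilbert polynomial. These are open conditions, so $\phi$ identifies $U_1$ with an open subscheme of $\Hilb$.

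The twisted cubic $(x:y:z:w)=(\tau:1:\tau^2:\tau^3)$ lies in both $U_1$ and $U_2$, and these schemes are integral. It follows that $\phi(U_1)$ is a dense open subscheme of $\HC$, so that $\dim\HC=12$, and that $\phi$ maps $U_2$ into $\HC$.

For large $n$, embed $\HC$ as usual in the Grassmannian of rank $3n+1$ quotients of $k[x,y,z,w]_n$. Let $V$ be the affine open subset of the Grassmannian on which the standard monomials form a basis of the quotient. Its coordinates are the coefficients that express the other monomials in this basis. By Lemma \ref{flat} we have $\phi(U_2)\subseteq V$. Let $A'\subseteq A$ be the image of the coordinate ring of $V$. We claim that $A'=A$.

Apart from the leading ones, all monomials of $w^{n-2}F_1$, $w^{n-2}F_2$ and $w^{n-3}Q$ are standard. So the coefficients of $F_1$, $F_2$ and $Q$ lie in $A'$. From these we recover the twelve variables in turn.
\begin{itemize}
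\item The coefficients of $zw$ in $F_1$ and $F_2$ are $\alpha$ and $\gamma$. Hence $s,a,w$ are also variables for the polynomial ring $A'[x,y,w]$.
\item Expanding $Q$ in $s,a,w$ shows that $b,c,d$ have coefficients in $A'$.
\item The coefficient of $x^2$ in $F_1$ is $-\beta$.
\item Now $a\ell=az-\beta q-F_1$ has coefficients in $A'$, and then so has $\ell$.
\end{itemize}
This proves the claim, so $U_2\ra\HC\cap V$ is a closed immersion. Both schemes are integral of dimension $12$, and it is therefore an isomorphism.
\end{proof}

\begin{thm}\label{main}
The morphism $\phi\colon\CM^{3t+1}_{\PP^3}\ra\HC$ defined by the Fitting image is an isomorphism. Both schemes are smooth, irreducible and projective of dimension $12$.
\end{thm}

\begin{proof}
By Proposition \ref{local} the morphism $\phi$ is a local isomorphism of schemes locally of finite type over $k$. It is thus an isomorphism as soon as it is bijective on $k$-points. Two $k$-points with the same image lie in a common chart by Lemma \ref{cover}, so they are equal.

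For surjectivity, take a $k$-point of $\HC$ and an irreducible curve through it that meets the locus of twisted cubics. Normalizing and localizing this curve, we get a discrete valuation ring $R$ and a flat subscheme $Z\subset\PP^3_R$. Its closed fiber is the given point, and its geometric generic fiber is a twisted cubic. Choose coordinates such that $L$ misses the closed fiber, and hence all of $Z$. Then $\pi\colon Z\ra\PP^1_R$ is finite.

The sheaf $\calF=\pi_*\calO_Z$ is $R$-flat and locally free on the generic fiber, so it is torsion free. As $\PP^1_R$ is regular of dimension two, $\calF$ is locally free outside a finite set $\Sigma$ of closed points. Moreover $\calF^{\vee\vee}$ is locally free and equals $j_*j^*\calF$, where $j$ is the inclusion of $\PP^1_R\setminus\Sigma$, see \cite[\S1]{Hartshorne}. In particular $\calF^{\vee\vee}$ is an $\calF$-algebra. Let $X$ be its relative spectrum, and consider the finite morphism
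\[
i\colon X\ra Z\subset\PP^3_R .
\]
Since $X$ is finite and flat over $\PP^1_R$, it is flat over $R$ with Cohen-Macaulay fibers of pure dimension one. The map $X\ra Z$ is an isomorphism away from the finite subset $\pi^{-1}(\Sigma)$ of the closed fiber. So both geometric fibers are CM-curves, with Hilbert polynomial $3t+1$ by flatness, and $(X,i)$ is a family. Its Fitting image and $Z$ are $R$-flat subschemes of $\PP^3_R$ with the same generic fiber, hence equal. The given point is therefore in the image of $\phi$.

Thus $\phi$ is an isomorphism. The source is smooth of dimension $12$ by Corollary \ref{smooth}, and the target is irreducible and projective.
\end{proof}

\begin{rem}
The boundary described in \cite{PS} is visible in the second chart. A $k$-point of $U_2$ with $\beta\neq0$ is an embedded curve. For $\beta=0$ the ideal $J$ becomes $(av,sv,v^2,Q)$, with $Q\in(a,s)^2$. It defines a cubic in the plane $v=0$ that is singular at $a=s=0$, together with an embedded point there which leaves the plane.
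\end{rem}

\end{document}
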